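# Dependency Chains and Loops in One-Rule String Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is open whether termination of a single string rewrite rule $l\to r$ is decidable, and whether every non-terminating rule has a loop, as conjectured by McNaughton. We answer both questions positively for almost every left-hand side $l$ and *every* right-hand side $r$, and for all rules where some letter occurs exactly once in $l$. The conjecture is proved more generally for so-called narrow rules, where $r$ cannot be parsed into fragments of $l$ in two ways that differ at every position. For arbitrary rules both questions remain open.

## 1. Introduction

The dependency pair approach of Arts and Giesl [3] characterises non-termination by the existence of a minimal dependency chain. Kop and van Raamsdonk [12] extend this characterisation to left-linear higher-order systems. For local systems they also show that a chain only needs those rules which help to form the next left-hand side.

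A chain, however, is an infinite object. To refute termination we need a finite witness, typically a *loop* $w\to^+ xwy$. It is not known whether a chain always yields a loop, even for a single rule over unary symbols, that is, a string rewrite rule. Nor is it known whether termination of such a rule is decidable. These are Problem 95 and the string case of Problem 21 in the RTA list [17].

This paper contributes three results on these problems.

**Theorem A.** *Every non-terminating narrow rule has a loop.*

Narrowness (Definition 3.1) can be checked in polynomial time. It puts no bound on the number or length of the overlaps between $l$ and $r$, and does not require confluence.

**Theorem B.** *For rules $l\to r$ where some letter occurs exactly once in $l$, termination is decidable, and is equivalent to the absence of loops.*

**Theorem C.** *Over every alphabet with at least two letters there is a decidable set of words, called generic, with the following properties.*

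1. *The proportion of generic words among the words of length $n$ tends to $1$.*
2. *For rules $l\to r$ with $l$ generic and $r$ arbitrary, termination is decidable, and is equivalent to the absence of loops.*

In Theorem C the right-hand side is not random. It may be chosen after $l$, for instance as a product of long fragments of $l$.

These results fall short of a full solution. Theorem A does not give a decision procedure, and it does not cover all rules. It does show that any counterexample to the conjecture must be ambiguous along its entire right-hand side.

***Paper Setup*** Section 2 discusses earlier work, and Section 3 introduces narrow rules. Section 4 treats minimal chains and the reductions that form a given pattern. Theorems A, B and C are proved in Sections 5, 6 and 7 respectively.

## 2. Background and Related Work

*In this section, we review what is known about one-rule termination and name the sources of our tools.*

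***Few rules*** Termination of string rewriting is undecidable for three rules [14], and there is a non-terminating system of two rules without a loop [10]. The conjecture that one rule does not suffice for this is attributed to McNaughton in [8], where it is also shown that shortest loops can have superexponential length. Both one-rule problems are still listed as open in [11].

***Known classes*** Kurth [13] characterises the rules with loops of length at most three. McNaughton [15] proves decidability and the existence of loops for systems with an *inhibitor*; for one rule, this is a letter of $r$ that does not occur in $l$. Termination is also decidable for:

- grid rules, where some letter of $l$ occurs no more often in $r$ [7];
- rules with one pair of overlaps [9];
- rules $0^p1^q\to r$ [18, 19];
- rules that cannot delete $r$ completely from both sides, nor from one given side [16].

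The results closest to ours are [15, 16]. They restrict whether a copy of $r$ can be consumed completely. Theorem A permits complete consumption in any number of ways, provided that these agree in one position. Theorem B settles the case next to inhibitors, with one occurrence in $l$ instead of none.

***Tools*** Our chains are the minimal chains of [3, 12]. Lemma 4.1 is a sharp form, for one string rule, of the idea behind formative rules [12, 6]. Its proof is essentially Adian's algorithm [1], or subword reversing [4]. The block encoding in Lemma 3.5 is due to Adian and Oganesian [2]. We also use König's lemma, Menger's theorem and Dickson's lemma [5].

## 3. Preliminaries

*In this section, we define narrow rules, and reduce Theorem A to rules whose sides begin with different letters.*

***Words and Rules*** We write $u[i]$ for the $i$-th letter of a word $u$, and $u[i..j]$ for the factor from position $i$ to position $j$. A rule $l\to r$ induces steps $AlD\to ArD$, with *left context* $A$ and *right context* $D$. Throughout, $n=|l|$ and $m=|r|$.

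If $l$ is a factor of $r$, there is a loop. Otherwise, if $m\le n$, the rule terminates: either every step shortens the word, or every step preserves its length and moves it in the same direction of the lexicographic order. The remaining rules are called *proper*.

*From now on all rules are proper: $n<m$, and $l$ is not a factor of $r$.*

***Tokens*** In a derivation we keep track of letter occurrences, called *tokens*. A step consumes $n$ tokens and creates $m$ new ones. A token that is never consumed is *dead*. While a token exists, the steps on its left are independent of those on its right.

**Definition 3.1 (Narrow Rule).** An *interpretation* is a map $f:\{1,\dots,m\}\to\{1,\dots,n\}$ such that $l[f(j)]=r[j]$ for all $j$, and for all $j<m$:
$$f(j+1)=f(j)+1,\quad\text{or}\quad f(j)=n,\quad\text{or}\quad f(j+1)=1 .$$
Interpretations $f,g$ are *disjoint* if $f(j)\ne g(j)$ for all $j$. A rule is *narrow* if it does not have two disjoint interpretations.

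Termination, the existence of loops and narrowness are all invariant under reversing words.

**Lemma 3.2.** *A rule is narrow if and only if there is a pair $(j^*,i^*)$ such that $f(j^*)=i^*$ for all interpretations $f$.*

*Proof.* Interpretations are the paths from layer $1$ to layer $m$ in a layered graph, whose nodes are the pairs $(j,i)$ with $r[j]=l[i]$. Apply Menger's theorem. If there is no path, any pair will do. ∎

**Example 3.3.** Our running example is $abb\to bbaab$. It is narrow, since every interpretation maps $3$ to $1$. It has the loop
$$abbbb\to bbaabbb\to bbabbaabb\to bbabbabbaab\to bb\,abbbb\,aabaab .$$
Every rule $a^pb^q\to r$ with $p,q\ge1$, where $r$ contains $ab$, is narrow as well. The rule $aabb\to bbbaaa$ is not: it has the interpretations $(3,4,3,1,2,1)$ and $(4,3,4,2,1,2)$.

A rule is *reduced* if $l[1]\neq r[1]$. An interpretation $f$ is *tight* if $f(j+1)=f(j)+1$ whenever $j<m$, $f(j)<n$ and $l[f(j)+1]=r[j+1]$.

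**Lemma 3.4.** *Suppose a step creates no dead token, and let its $j$-th token be consumed as the $f(j)$-th letter of $l$. Then $f$ is an interpretation. If the rule is reduced, then $f$ is tight.*

*Proof.* If tokens $j$ and $j+1$ are consumed together, then $f(j+1)=f(j)+1$. If token $j$ is consumed first, then $f(j)=n$. If token $j+1$ is consumed first, then $f(j+1)=1$.

In the last case $r[j+1]=l[1]$, and the new right neighbour of token $j$ carries the letter $r[1]$. For a reduced rule no step can begin at this neighbour, so it stays until token $j$ is consumed. Hence either $f(j)=n$, or $l[f(j)+1]=r[1]\ne r[j+1]$. ∎

**Lemma 3.5.** *For every narrow rule $l\to r$ there is a reduced rule $\hat l\to\hat r$ such that:*

1. *if $l\to r$ is non-terminating, then so is $\hat l\to\hat r$;*
2. *if $\hat l\to\hat r$ has a loop, then so does $l\to r$;*
3. *all tight interpretations of $\hat l\to\hat r$ agree in some position.*

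*Proof.* After reversing words if necessary, the longest common prefix of $l$ and $r$ is no longer than their longest common suffix. Let its length be $k-1$. Then $k\le n$. For $|u|\ge k$, let $\hat u$ be the word of length $|u|-k+1$ whose $j$-th letter is the block $u[j..j+k-1]$. The rule $\hat l\to\hat r$ is proper and reduced.

(1) As $l$ and $r$ share their first $k-1$ and their last $k-1$ letters, $u\to v$ implies $\hat u\to\hat v$.

(2) A word of blocks has a *break* wherever two neighbouring blocks fail to overlap in $k-1$ letters. Steps neither create nor remove breaks. So in a loop $W\to^+XWY$, all breaks of $XWY$ lie in the displayed copy of $W$. Each maximal break-free segment of $W$ therefore rewrites to a word containing itself, and some segment takes at least one step. That segment has the form $\hat w$, and its derivation decodes to a loop.

(3) Take $(j^*,i^*)$ from Lemma 3.2, and let $f$ be a tight interpretation of $\hat l\to\hat r$. Let $T$ be the least $j$ with $f(j+1)=1$, or $T=m$ if there is none. For $1\le x\le m$ define
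$$j(x)=\begin{cases}\max(1,x-k+1)&\text{if }x\le T,\\ \min(x,|\hat r|)&\text{if }x>T,\end{cases}\qquad \bar f(x)=f(j(x))+x-j(x).$$
Up to $T$, the map $f$ either increases by one or jumps from $|\hat l|$, and at the corresponding jump $\bar f$ has value $n$. After $T$, the map $f$ never reaches $|\hat l|$, because $\hat l$ is not a factor of $\hat r$. So from $T$ onwards both $f$ and $\bar f$ either increase by one or restart at $1$.

Thus $\bar f$ is an interpretation of $l\to r$, and $\bar f(j^*)=i^*$. This means that $f(j^*-d)=i^*-d$ for some $0\le d<k$.

Let $d_0$ be the least such $d$, taken over all tight $f$. The blocks of $r$ at $j^*-d$ and at $j^*-d_0$ both contain position $j^*$, so they cover all blocks in between. These blocks therefore also equal the corresponding blocks of $l$. By tightness, $f(j^*-d_0)=i^*-d_0$. ∎

## 4. Dependency Chains and Formative Reductions

*In this section, we unfold a minimal dependency chain into a derivation, and show that forming a pattern makes a least demand on the context.*

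Let the rule be reduced, say $l=al'$ and $r=br'$ with $a\ne b$.

### 4.1. Dependency Chains

A non-terminating word is *minimal* if its proper suffixes terminate. An infinite derivation from a minimal word must use the first position. So the word has the form $at$, where $t\to^*l'D$ and $rD$ is non-terminating. Since $D$ terminates, $rD$ has a minimal suffix $r[j..m]D$. This suffix begins with $a$, so $j\ge2$.

We repeat this construction, leaving the prefixes $r[1..j-1]$ in place. The result is an infinite derivation, which we call a *chain*. The steps $lD\to rD$ correspond to dependency pairs and are called *root steps*; the others are *inner*. The first token of the suffix under consideration is the *front*. A chain has the following properties.

- **(C1)** There are infinitely many root steps. Each begins at the front, and the new front is one of the tokens it creates, but not the first. Inner steps act strictly to the right of the front. So all tokens to the left of the front are dead, and were created by root steps.
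- **(C2)** The right context of every step terminates.
- **(C3)** A token created by a root step, at or to the right of the new front, is not dead.

For (C3), note that otherwise all further root steps would have to take place within a factor of $r$, where there is no redex.

### 4.2. Least Demands

**Lemma 4.1.** *Let $C,U$ be words such that $CD\to^*UX$ for some $D,X$. Then there are words $V,Y$ such that:*

1. *$CV\to^*UY$;*
2. *whenever $CD\to^sUX$, there is a word $E$ with $D\to^{s_1}VE$ and $YE\to^{s_2}X$, where $s_1+s_2\le s$.*

*Proof.* We use induction first on the least length of any derivation $CD\to^*UX$, and second on $|U|$. If $U$ is empty, take $V=\varepsilon$ and $Y=C$. If $C$ is empty, take $V=U$ and $Y=\varepsilon$.

Otherwise, observe that a derivation has at most one step at the first position, and this step turns $a$ into $b$. If $C$ and $U$ begin with the same letter, there is no such step. We remove that letter and use the induction hypothesis.

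What remains is $C=aC_1$ and $U=bU_1$. Every derivation $CD\to^sUX$ then splits into
$$C_1D\to^{s'}l'Z\quad\text{and}\quad r'Z\to^{s''}U_1X,\qquad s'+s''=s-1 .$$
Let $V_1,Y_1$ be given by the induction hypothesis for $C_1,l'$. We obtain $D\to^*V_1E_1$ and $r'Y_1E_1\to^*U_1X$, with fewer than $s$ steps in total. So the induction hypothesis applies to $r'Y_1,U_1$, and gives $V_2,Y_2$.

Now (2) holds with $V=V_1V_2$ and $Y=Y_2$. For (1), we have $CV_1V_2\to^*lY_1V_2\to br'Y_1V_2\to^*UY_2$. ∎

## 5. From Chains to Loops

*In this section, we prove Theorem A. We divide a chain by walls, across which only a number of steps is communicated, and find two places where the chain can be closed up.*

Fix a non-terminating reduced rule, and a pair $(j^*,i^*)$ such that $f(j^*)=i^*$ for all tight interpretations $f$. Let $l_1,l_2$ be the parts of $l$ before and after position $i^*$. Let $r_1,r_2$ be the parts of $r$ before and after position $j^*$.

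### 5.1. Supplies

In any derivation, a step is the *successor* of a step $e$ if it consumes, as its $i^*$-th token, the $j^*$-th token created by $e$. If the left contexts of $e$ and its successor are $A,A'$, and the right contexts are $D,D'$, then
$$Ar_1\to^*A'l_1\qquad\text{and}\qquad r_2D\to^*l_2D' .$$
We denote these two relations on words by $A\leadsto_1A'$ and $D\leadsto_2D'$. A word *supplies $\alpha$ moves on the left* if it starts a $\leadsto_1$-sequence of length $\alpha$. Supplying moves *on the right* is defined in the same way with $\leadsto_2$.

**Lemma 5.1.** *For each $\beta\in\mathbb N$ such that some word supplies $\beta$ moves on the right, there is a word $V_\beta$ such that:*

1. *$V_\beta$ supplies $\beta$ moves on the right;*
2. *every word that does so rewrites to a word with prefix $V_\beta$;*
3. *$V_{\beta'}$ is a prefix of $V_\beta$ for all $\beta'\le\beta$.*

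*Proof.* We construct $V_\beta$ and $Y_\beta$ such that $V_\beta\leadsto_2^\beta Y_\beta$, and such that $D\leadsto_2^\beta D'$ implies $D\to^*V_\beta E$ and $Y_\beta E\to^*D'$ for some $E$. Let $V_0=Y_0=\varepsilon$.

If $D\leadsto_2^\beta D'\leadsto_2D''$, then $r_2Y_\beta E\to^*l_2D''$. Take $V,Y$ from Lemma 4.1 for $C=r_2Y_\beta$ and $U=l_2$. Then $V_{\beta+1}=V_\beta V$ and $Y_{\beta+1}=Y$ are as required. ∎

A terminating word has finitely many reducts. So if a terminating word supplies every finite number of moves on the right, the sequence $(V_\beta)$ is eventually constant. We then write $V_\infty$ for its final value.

### 5.2. Walls

Fix a chain. A step is *regular* if it is inner and creates no dead token. By Lemma 3.4, a regular step has a successor. We call the $j^*$-th token created by a regular step a *marker*. Since markers are only consumed at position $i^*$, no step consumes two of them.

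**Definition 5.2 (Wall).** The *wall* of a step $e$ is the sequence $e=e_0,e_1,\dots$ of iterated successors, which stops at the first step that is not regular. Its *length*, in $\mathbb N\cup\{\infty\}$, is the number of steps after $e_0$. We call $e$ a *left step* if its wall ends in a root step, and a *right step* otherwise.

At every moment after $e$, the *post* of $e$ is the current marker of its wall. Once the wall has ended, the post is the leftmost dead token created by its last step.

A later step which is not on the wall of $e$ does not consume the post, so it acts on one side of it. As no step consumes two markers, walls cannot cross:

**(W)** If a step acts on one side of the post of $e$, then all steps of its wall act on that side.

**Lemma 5.3.** *If $e$ is a right step, then every later left step acts to the left of the post of $e$.*

*Proof.* All steps on the wall of $e$ are right steps, and hence inner. By (C1) the post lies to the right of the front, so root steps act to its left. A left step is not on the wall of $e$, and its own wall ends in a root step. Now use (W). ∎

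A *contact* is a token which is created by a left step and consumed by a right step, or the other way around.

**Lemma 5.4.** *There are infinitely many contacts.*

*Proof.* Suppose that no contact is consumed after some moment. At that moment, let the *zone* be the longest factor that starts at the front and consists of tokens consumed by left steps. Place a boundary at its right end. We claim that the following remains true: all tokens from the front to the boundary are consumed by left steps, and the token after the boundary, if any, is not.

As long as this holds, no step straddles the boundary. A step inside the zone is a left step, so it is regular or a root step. The tokens it adds to the zone are not dead, by regularity or by (C3). Since they are not contacts, they are consumed by left steps. A step that consumes the token after the boundary is a right step, so no token it creates is consumed by a left step. This proves the claim.

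The zone always contains the front, and its last token is always consumed eventually. So infinitely many steps end exactly at the boundary.

Let $S$ be the longest common suffix of $l$ and $r$. Then $l$ ends in $cS$ and $r$ ends in $dS$, for letters $c\ne d$. A step ending at the boundary changes the $(|S|+1)$-th letter before the boundary from $c$ to $d$, and no other step changes that letter. So there is at most one such step, a contradiction. ∎

### 5.3. Closing a Chain

Let $x$ be a contact between a left step $e$ and a right step $e'$. Suppose it is created as the $j$-th letter of $r$ and consumed as the $i$-th letter of $l$. Its *core* is
$$G=\begin{cases}r[1..j]\;l[i+1..n]&\text{if }e\text{ creates }x,\\ l[1..i]\;r[j+1..m]&\text{if }e'\text{ creates }x.\end{cases}$$
Its *type* is $(G,\alpha,\beta)$, where $\alpha\in\mathbb N$ and $\beta\in\mathbb N\cup\{\infty\}$ are the lengths of the walls of $e$ and $e'$. By (C2), the word $V_\beta$ is defined.

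Let $A$ be the left context of $e$, and $D$ the right context of $e'$. The steps between the creation and the consumption of $x$ can be permuted so that the derivation passes through $AGD$. If $e$ creates $x$, we first do the steps to the right of $x$; otherwise we first do those to its left. We call this *exposing* $x$. It works in any derivation, and does not change which step consumes which token.

**Lemma 5.5.** *Let $x$ and $\bar x$ be contacts of types $(G,\alpha,\beta)$ and $(\bar G,\bar\alpha,\bar\beta)$. Suppose $\bar x$ is created after $x$ is consumed, and after the wall of the left step of $x$ has ended. Then there is a word $B$, supplying $\bar\alpha$ moves on the left, with the following property. For every $A$ supplying $\alpha$ moves on the left, there are $X,Y$ with*
$$A\,G\,V_\beta\;\to^+\;X\,B\,\bar G\,V_{\bar\beta}\,Y .$$

*Proof.* Let $e,e'$ be the left and right step of $x$, and $\bar e,\bar e'$ those of $\bar x$.

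*The position of the posts.* If $e'$ creates $x$, then its post lies to the right of $x$, by Lemma 5.3 applied to the later step $e$.

If $e$ creates $x$, then its post lies to the left of $x$. This is clear if $e$ is a root step. If $e$ is regular, then $x$ is not its marker, because $e'$ is a right step. Suppose the marker lies to the right of $x$. The wall of $e$ cannot end before $e'$, since a root step to the right of $x$ would leave $x$ dead. Its first step after $e'$ then acts to the right of the post of $e'$, contradicting Lemma 5.3.

Now expose $x$, obtaining a word $A_0GD_0$. By the above, the wall of the step that created $x$ has not yet advanced, and its post lies in $G$.

*Replacing the contexts.* Call a subsequent step *outer* if it acts to the left of the post of $e$, or to the right of the post of $e'$. The word $A_0$ is untouched until $e$ has been done, and $D_0$ is untouched until $e'$ has been done. After that, the only steps which involve both sides of a post are the steps of its wall:

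- each of the $\alpha$ further steps on the wall of $e$ needs $l_1$ to the left of the marker, and leaves $r_1$ there;
- each of the $\beta$ further steps on the wall of $e'$ needs $l_2$ to the right of the marker, and leaves $r_2$ there.

We can therefore copy any finite initial part of this derivation, starting from $AGV_\beta$ instead of $A_0GD_0$. We omit the outer steps. Before each further step of the two walls, we insert the steps by which $A$ or $V_\beta$ supplies the next move. The copy agrees with the original between the posts.

*The second contact is copied.* The steps $\bar e$ and $\bar e'$ come after the root step that ends the wall of $e$. By (C1), they and all later steps act to the right of the post of $e$.

By Lemma 5.3, $\bar e$ acts to the left of the post of $e'$. Since $\bar e'$ shares a token with $\bar e$, it does not act to the right of that post. So either $\bar e'$ is on the wall of $e'$, or by (W) its entire wall stays to the left. Hence neither $\bar e$ nor any step on the wall of $\bar e'$ is outer.

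*Conclusion.* Let $B$ be the suffix of the left context of $\bar e$ that begins at the post of $e$. This token is dead, so the wall of $\bar e$ shows that $B$ supplies $\bar\alpha$ moves on the left. In the copy, the left context of $\bar e$ has the form $XB$.

Choose a finite $\gamma\le\bar\beta$ with $V_\gamma=V_{\bar\beta}$. Make the copy long enough to include $\bar e$, $\bar e'$ and $\gamma$ further steps of the wall of $\bar e'$. Then the right context $\bar D$ of $\bar e'$ in the copy supplies $\gamma$ moves on the right. Exposing $\bar x$ in the copy and using Lemma 5.1, we get
$$AGV_\beta\to^+XB\bar G\bar D\to^*XB\bar GV_{\bar\beta}Y. \qquad ∎$$

**Proof of Theorem A.** By Lemma 3.5 it suffices to treat the rule fixed in this section. The walls of left steps are finite. So by Lemma 5.4 there is an infinite sequence of contacts, any two of which satisfy the timing requirement of Lemma 5.5.

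There are only finitely many cores. By Dickson's lemma, which also holds for $\mathbb N\times(\mathbb N\cup\{\infty\})$, the sequence contains a contact of type $(G,\alpha,\beta)$ followed by one of type $(G,\bar\alpha,\bar\beta)$, with $\alpha\le\bar\alpha$ and $\beta\le\bar\beta$.

The word $B$ from Lemma 5.5 then also supplies $\alpha$ moves, so we may take $A=B$. This gives $BGV_\beta\to^+X\,BGV_{\bar\beta}\,Y$. As $V_\beta$ is a prefix of $V_{\bar\beta}$, this is a loop. ∎

## 6. A Decision Procedure

*In this section, we prove Theorem B, by reducing termination to inequalities between monotonic functions on the natural numbers.*

Let $l=\lambda\mu\lambda'$ and $r=\rho_0\mu\rho_1\cdots\mu\rho_k$, where the letter $\mu$ occurs only as displayed. The rule need not be reduced. We only consider words over the letters of $lr$, since other letters are never consumed.

If $k=0$, the rule terminates. Otherwise it is narrow, and Theorem A gives the statement about loops. It remains to decide termination.

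### 6.1. Gaps

The occurrences of $\mu$ divide a word into $\mu$-free *gaps*, which may be empty. A step replaces one $\mu$ by $\mu\rho_1\mu\cdots\rho_{k-1}\mu$. It applies the operation $\mathsf L$ to the next gap and $\mathsf R$ to the previous gap, where
$$\mathsf L:\ \lambda'G\mapsto\rho_kG,\qquad\qquad \mathsf R:\ G\lambda\mapsto G\rho_0 .$$
We call $\mathsf L$ *free* if $\lambda'$ is a prefix of $\rho_k$. In that case, once applied, it can be repeated forever. If $\mathsf L$ is not free, then either it shortens the gap, or it cannot be applied twice in a row. Symmetrically, $\mathsf R$ is *free* if $\lambda$ is a suffix of $\rho_0$.

Suppose $k=1$ and there is an infinite derivation. The leftmost $\mu$ that is rewritten infinitely often shows that $\mathsf R$ is free, and the rightmost one shows that $\mathsf L$ is free. Then $l$ is a factor of $r$, which we excluded. So we assume $k\ge2$.

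Let $g_G(\alpha)$ be the least number of $\mathsf R$'s in a sequence of operations that is applicable to $G$ and contains $\alpha$ times $\mathsf L$. Define $\tilde g_G$ with the two operations exchanged. Here and below, the minimum of the empty set is $\infty$, and all functions map $\infty$ to $\infty$. A function is *total* if it is finite on $\mathbb N$, and *bounded* if it has a finite bound on $\mathbb N$. By truncating sequences we see that $g_G$ is monotonic. A gap is *short* if its length is less than $n$.

**Lemma 6.1.** *The function $g_G$ is computable. It is decidable whether it is total, and whether $g_G(\alpha)\ge\alpha$ for all $\alpha$. If $g_G$ is total and $\mathsf L$ is not free, then $g_{G'}$ is total for some short $G'$.*

*Proof.* If $\mathsf R$ and then $\mathsf L$ are applied to a gap that is not short, they can be swapped. So every finite value $g_G(\alpha)$ with $\alpha\ge1$ is attained by a *normal* sequence: one that ends in $\mathsf L$, and in which every $\mathsf R$ directly before an $\mathsf L$ is applied to a short gap.

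In a normal sequence, a maximal block of $\mathsf R$'s changes the length monotonically, and ends with length below $n+m$. If $\mathsf L$ is free, then $g_G(\alpha)=g_G(1)$ for all $\alpha\ge1$, and this value is found by a finite search.

Suppose $\mathsf L$ is not free. A block of $\mathsf L$'s then adds at most $m$ to the length, so all gaps in a normal sequence have length at most $|G|+n+2m$. The three questions now concern paths from $G$ in a finite graph. They ask, respectively, for a cheapest path with $\alpha$ edges $\mathsf L$, for a reachable cycle with an edge $\mathsf L$, and for a path with more $\mathsf L$'s than $\mathsf R$'s. All are effectively solvable.

Finally, the initial block of $\mathsf L$'s has bounded length. So all long normal sequences reach a short gap after a bounded number of $\mathsf L$'s, and there are only finitely many short gaps. ∎

### 6.2. Counting Steps

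An *open derivation* is a finite derivation from the word $\mu$ in which the two outermost gaps are ignored: they impose no condition and are not recorded. Its *counts* $(p,q)$ are the numbers of steps at the leftmost and at the rightmost $\mu$.

After its first step, an open derivation decomposes into $k$ open derivations, called its *components*. If these have counts $(p_c,q_c)$, then the whole has counts $(1+p_1,1+q_k)$. For $1\le c<k$, the gap $\rho_c$ undergoes $q_c$ times $\mathsf L$ and $p_{c+1}$ times $\mathsf R$.

Conversely, any components and gap sequences with matching numbers can be merged. To see this, merge them from left to right. Each time, two sequences share just one kind of event, which occurs equally often in both.

Let $F(p)$ be the least right count of an open derivation with left count $p$, and define $\tilde F$ symmetrically. Both are monotonic. For $1\le c\le k$, let
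$$\Theta_c=F\circ g_{\rho_{k-1}}\circ\dots\circ F\circ g_{\rho_c},\qquad \tilde\Theta_c=\tilde F\circ\tilde g_{\rho_1}\circ\dots\circ\tilde F\circ\tilde g_{\rho_{c-1}},$$
where $\Theta_k$ and $\tilde\Theta_1$ are the identity. If an open derivation has counts $(p,q)$ and its $c$-th component has counts $(p',q')$, then
$$p\ge1+\tilde\Theta_c(p')\qquad\text{and}\qquad q\ge1+\Theta_c(q').\tag{$*$}$$
Conversely, if both bounds are finite, then merging extends any open derivation with counts $(p',q')$ to one that attains them. In particular,
$$F(0)=0,\qquad F(p+1)=1+\Theta_1(F(p)).$$

**Lemma 6.2.** *Suppose $g_{\rho_c}(\alpha)\ge\alpha$ for all $\alpha$ and all $1\le c<k$. Then $F(p)\ge p$ and $\Theta_c(p)\ge p$ for all $p$ and $c$. If the supposition fails, then $F$ is eventually constant, possibly with value $\infty$, and a complete table for $F$ can be computed.*

*Proof.* If the evaluation of $\Theta_1(F(p))$ calls $F$ on an argument above $p$, then $F(p+1)=\infty$. Indeed, a shortest open derivation with left count above $p$ would have a component with left count above $p$. So $F$ can be computed by recursion on $p$, and the first claim follows by induction.

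If $F(p+1)\in\{F(p),\infty\}$ for some $p$, then $F$ is constant from $p+1$ onwards. Suppose this never happens. Then $F$ is total and strictly increasing. As $F(p+1)=1+F(p')$ for some $p'\le p$, we get $p'=p$, so $F$ is the identity.

The maps $\gamma_c=g_{\rho_c}\circ\dots\circ g_{\rho_1}$ then satisfy $\gamma_c(p)\le p$, and $\gamma_{k-1}$ is the identity. So every $\gamma_c$ is injective and monotonic, and hence the identity. It follows that every $g_{\rho_c}$ is the identity, so the supposition holds. ∎

Lemmas 6.1 and 6.2 also hold in mirrored form.

**Lemma 6.3.** *The rule is non-terminating if and only if one of the following holds:*

- (a) *there are $c_t\in\{1,\dots,k\}$ and $p_t,q_t\in\mathbb N$ such that $p_t\ge1+\tilde\Theta_{c_t}(p_{t+1})$ and $q_t\ge1+\Theta_{c_t}(q_{t+1})$ for all $t\in\mathbb N$;*
- (b) *$\tilde F$ is bounded and $\mathsf L$ is free, or $F$ is bounded and $\mathsf R$ is free;*
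- (c) *$F$ and $\tilde F$ are both bounded, and $g_G$ or $\tilde g_G$ is total for some short $G$.*

*Proof.* Each condition gives arbitrarily long derivations from a fixed word, with a bounded number of operations on ignored gaps.

- For (a), start with the empty open derivation, and use the converse of $(*)$ for $c_T,\dots,c_0$. The result has more than $T$ steps, and counts at most $(p_0,q_0)$.
- For the first half of (b), run open derivations with counts $(\tilde F(q),q)$ on $\mu\lambda'$, ignoring only the leftmost gap. The second half is symmetric.
- For (c), say with $g_G$ total, merge open derivations with counts $(\tilde F(\alpha),\alpha)$ and $(g_G(\alpha),F(g_G(\alpha)))$ on the word $\mu G\mu$.

By König's lemma there is an infinite derivation with finitely many operations on ignored gaps. After the last of these, it is an ordinary derivation.

Conversely, take an infinite derivation. The descendants of each $\mu$-token form a possibly infinite open derivation, so the token has counts in $\mathbb N\cup\{\infty\}$. Suppose all counts are finite. König's lemma gives an infinite sequence of $\mu$-tokens, each created by the step that consumes the previous one. Applying $(*)$ to sufficiently long finite prefixes gives (a).

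Otherwise, by symmetry, some word of the derivation contains a $\mu$ with infinite right count. Then $\tilde F$ is total. Consider the leftmost such $\mu$. If its left count is finite, then $\tilde F$ is bounded. If not, the gap before it undergoes infinitely many $\mathsf R$'s and finitely many $\mathsf L$'s, so $\mathsf R$ is free. Then $\tilde g_{\rho_1}$ is constant on positive integers, and $\tilde F(q+1)=1+\tilde\Theta_k(\tilde F(q))$ again shows that $\tilde F$ is bounded.

Now consider the rightmost such $\mu$. The gap after it undergoes infinitely many $\mathsf L$'s. If $\mathsf L$ is free, we have (b). If not, this gap also undergoes infinitely many $\mathsf R$'s. So the next $\mu$ has infinite left count and finite right count, and $F$ is bounded. By Lemma 6.1 we have (c). ∎

**Proof of Theorem B.** Conditions (b) and (c) are decidable by Lemmas 6.1 and 6.2. If the supposition of Lemma 6.2 or its mirror image holds, then (a) fails, because $q_t$ or $p_t$ would decrease forever.

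Otherwise we have tables for $F$ and $\tilde F$. Let $K$ exceed all their finite values, and consider a solution of (a). By monotonicity we may assume that $q_t\le K$ whenever $c_t<k$, and that $p_t\le K$ whenever $c_t>1$.

In a run of consecutive indices with $c_t=k$, the numbers $q_t$ decrease, so the run is finite. If $p_s=p_t$ for some $s<t$ in the run, we may delete the indices $s,\dots,t-1$. So we may assume that all such runs have length at most $K+1$, and that $q_t=q_{t+1}+1$ within them. Runs with $c_t=1$ are treated symmetrically.

All $p_t$ and $q_t$ are now at most $2K+1$. Hence (a) amounts to the existence of a cycle in a computable finite graph. ∎

**Example 6.4.** For $abb\to bbaab$ we take $\mu=a$. Then $\rho_1$ is empty, $\mathsf R$ appends $bb$ and is free, and $\mathsf L$ replaces a prefix $bb$ by $b$. So $g_{\rho_1}(\alpha)=\lceil(\alpha+1)/2\rceil$ for $\alpha\ge1$, and $F$ takes the values $0,1,2,3,3,\dots$ Condition (b) holds, in agreement with Example 3.3.

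## 7. Generic Left-Hand Sides

*In this section, we prove Theorem C. For a generic left-hand side, one position behaves like a letter that occurs only once, whatever the right-hand side is.*

**Definition 7.1 (Generic Word).** A word $l$ of length $n$ is *generic* if there are positive integers $\kappa,h$ with $5\kappa\le h\le n/100$ such that:

- **(G1)** no word of length $\kappa$ occurs twice in $l$;
- **(G2)** no factor of $l$ of length $h$ is a product of prefixes of $l$ shorter than $\kappa$, or a product of suffixes of $l$ shorter than $\kappa$.

**Lemma 7.2.** *Over $\sigma\ge2$ letters, a uniformly random word of length $n$ is generic with probability tending to $1$.*

*Proof.* Take $\kappa=\lceil3\log_\sigma n\rceil$, $h=\lfloor n/100\rfloor$ and $t=\lfloor\frac12\log_\sigma n\rfloor$. The factors of length $\kappa$ at two given positions are equal with probability $\sigma^{-\kappa}$, even if they overlap. So (G1) fails with probability at most $1/n$.

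The probability that the first $\kappa$ or the last $\kappa$ letters contain $t$ equal letters in a row is at most $2\kappa\sigma^{1-t}$. The probability that some factor of length $h$ avoids $c^t$, for some letter $c$, is at most $n\sigma(1-\sigma^{-t})^{\lfloor h/t\rfloor}$. Both tend to $0$.

Outside these two events (G2) holds. Indeed, if $c\ne l[1]$, then an occurrence of $c^t$ in a product of prefixes of $l$ lies within one of these prefixes. The argument for suffixes is symmetric. ∎

Fix a proper rule with generic $l$, and any derivation. A *seam* of a step is a place between two consecutive consumed tokens that were created at different times. It is a *start seam* if the right token is the younger one, and an *end seam* otherwise.

The two tokens have been adjacent since the younger one was created. So at a start seam, the right token is the first token of a copy of $r$. The *tail* of a step is the part of $l$ after its first start seam; it is empty if there is none.

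**Lemma 7.3.**

1. *The seams cut the tail of a step into proper prefixes $u_1,\dots,u_s$ of $r$. For $t<s$, the token that followed $u_t$ in its copy of $r$ is the first token consumed by an earlier step.*
2. *Suppose the $j$-th token of a copy of $r$ is the first token consumed by a step $e$. Then $r[j..m]$ is a product of prefixes of $l$. The first of these is either all of $r[j..m]$, or is followed by a start seam of $e$.*
3. *If in (2) moreover $r[j..j+h-1]=l[i..i+h-1]$, then $i=1$.*

*Proof.* (1) After a start seam the step consumes a prefix of a copy of $r$, which is proper as $m>n$. If the step continues beyond this prefix, then the next token of that copy was consumed earlier, by a step beginning there. So the next seam is again a start seam.

(2) Let $e$ consume tokens $j,\dots,j'$ of this copy, and suppose $j'<m$. Since $l$ is not a factor of $r$, the step continues beyond token $j'$. So token $j'+1$ was the first token consumed by an earlier step, and $e$ has a start seam here. Repeat the argument with $j'+1$.

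(3) By (2), this factor of $l$ is a product of prefixes of $l$. By (G2), one of them has length at least $\kappa$. By (G1), it occurs in $l$ only at position $1$. ∎

**Lemma 7.4.** *Every start seam is followed in $l$ by fewer than $3h$ letters, or by the word $r[1..\kappa]$.*

*Proof.* Consider a tail $u_1\cdots u_s$. Call $u_t$ *small* if $t<s$ and $|u_t|<\kappa$.

First suppose that $r[1..2h]$ is a factor of $l$. For a small $u_t$, the $h$ letters that follow it in $r$ would occur in $l$ at a position greater than $1$. This contradicts Lemma 7.3. So every $u_t$ either begins with $r[1..\kappa]$, or is the last one and is shorter than $\kappa$.

Now suppose that $r[1..2h]$ is not a factor of $l$. Then all $u_t$ are shorter than $2h$. We show by induction along the derivation that all tails are shorter than $3h$.

Let $u_t$ be small. By Lemma 7.3 and the induction hypothesis, it is followed in $r$ by a prefix of $l$ of length greater than $n-3h$, so certainly by $l[1..2\kappa]$. By (G1), two distinct occurrences of $l[1..2\kappa]$ cannot start less than $\kappa$ apart. Hence all small $u_t$ are equal to a single word $u$.

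Again by (G1), a power of $u$ that occurs in $l$ is shorter than $2\kappa$, and at most one $u_t$ has length $\kappa$ or more. So the tail is shorter than $2\kappa+2h+2\kappa+\kappa\le3h$. ∎

A *marking* of $l\to r$ is obtained by choosing a position $i^*$ of $l$ and a set $J$ of positions of $r$ that carry the letter $l[i^*]$. The letters at all these positions are replaced by a fresh letter $\mu$. Forgetting the marks turns a derivation of a marking into a derivation of $l\to r$.

**Lemma 7.5.** *If $l$ is generic and the proper rule $l\to r$ is non-terminating, then some marking is non-terminating.*

*Proof.* Take an infinite derivation. By Lemma 7.4, its mirror image and (G1), all seams lie within $3h$ letters of an end of $l$, apart from at most two fixed places. As $n\ge100h$, there is a position $i^*$ such that no step has a seam inside $W=l[i^*-2h..i^*+2h]$. Let
$$J=\{\,j\mid r[j-2h..j+2h]=W\,\}.$$
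All but finitely many steps consume no token of the initial word. Such a step takes $W$ from a single copy of $r$, so its $i^*$-th token was created at a position in $J$.

Conversely, suppose a token created at $j\in J$ is consumed by a step $e$ at a position other than $i^*$. Let $e$ consume tokens $j_1,\dots,j_2$ of this copy of $r$. By (G1), fewer than $\kappa$ of them lie in the occurrence of $W$ around $j$. So $j-\kappa<j_1\le j_2<j+\kappa$.

The step $e$ must therefore continue beyond these tokens, by symmetry say to the right. Then token $j_2+1$ is the first token consumed by an earlier step. But $r[j_2+1..j_2+h]$ lies within $W$, so it occurs in $l$ at a position greater than $1$. This contradicts Lemma 7.3(3).

Mark all tokens created at positions in $J$. From some moment on, the derivation is a derivation of the marking given by $i^*$ and $J$. ∎

**Proof of Theorem C.** Genericity is decidable, and (1) is Lemma 7.2. For (2) we may assume that the rule is proper. By Lemma 7.5, it is non-terminating if and only if one of its finitely many markings is. This is decidable by Theorem B. A non-terminating marking has a loop, and forgetting the marks gives a loop of $l\to r$. ∎

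## 8. Conclusion

We have shown that a minimal dependency chain of a narrow rule can be closed into a loop. We have also decided termination for all rules with a letter that occurs once on the left, and for all rules with a generic left-hand side.

Two questions are left for future work. The first is whether termination is decidable for all narrow rules, since our use of Dickson's lemma gives no bound on the loop. The second concerns rules with two disjoint interpretations. There a wall may transmit a sequence of different alignments instead of a single number, and such sequences are not well-quasi-ordered by the prefix relation. Any counterexample to McNaughton's conjecture must lie in this class.
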